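\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cmat}{c_{\mathrm{mat}}}
\newcommand{\dd}{\,\mathrm d}

\title{On Samuels' Inequality for Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent positive semidefinite random $d\times d$
matrices with $\E X_i=\mu_iI$, and let $\lambda>\sum_i\mu_i$. For $d=1$, Ling's
solution of Samuels' conjecture gives the least value $c$ of
$\mathbb P(\sum_iX_i<\lambda)$. We prove that there is an absolute constant
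$c_0>0$ such that, in every dimension, the sharp bound
$$
\frac1d\,\E\,\#\Big\{\text{eigenvalues of }\sum_{i=1}^nX_i\text{ less than }\lambda\Big\}\geq c
$$
holds whenever $c\leq c_0$ or $c\geq1-c_0$. In between, the left side is at least
$c_0$ but can be less than $c$, already for three $2\times2$ matrices. Feige's
theorem thus extends to matrices with no dependence on the dimension. Feige's
conjecture does not: the constant $1/e$ drops to at most $1/(2\sqrt e)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $0\leq\mu_1\leq\cdots\leq\mu_n$ and $\lambda>\sum_i\mu_i$. Put
\begin{equation}
D_i:=\lambda-\sum_{k<i}\mu_k,\qquad
q_i:=\prod_{j=i}^n\Big(1-\frac{\mu_j}{D_i}\Big),\qquad
c(\bm\mu,\lambda):=\min_{1\leq i\leq n}q_i .
\end{equation}
Ling \cite{Ling} proved that $c(\bm\mu,\lambda)$ is the minimum of
$\mathbb P(\sum_iX_i<\lambda)$ over independent nonnegative random variables with
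means $\mu_i$. We ask what remains of this when the summands do not commute.

Write $\tau:=d^{-1}\operatorname{tr}$ for the normalized trace and $\preceq$ for the
semidefinite order. For a Hermitian matrix $S$, let $\one\{S<\lambda\}$ be the
spectral projection for $(-\infty,\lambda)$. Thus $\tau\one\{S<\lambda\}$ is the
fraction of eigenvalues less than $\lambda$. Define
\begin{equation}
\cmat(\bm\mu,\lambda):=\inf\ \E\,\tau\one\Big\{\sum_{i=1}^nX_i<\lambda\Big\}.
\end{equation}
Here $d$ is arbitrary, and the $X_i\succeq0$ are independent random $d\times d$
matrices with $\E X_i=\mu_iI$.

\begin{theorem}[Samuels' inequality for matrices]\label{thm.main}
There is an absolute constant $c_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $c(\bm\mu,\lambda)\leq c_0$ or $c(\bm\mu,\lambda)\geq1-c_0$, then
$\cmat(\bm\mu,\lambda)=c(\bm\mu,\lambda)$. This value is attained in every dimension.
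\item[(ii)] For all $n,\bm\mu,\lambda$, we have
$\cmat(\bm\mu,\lambda)\geq\min\{c(\bm\mu,\lambda),c_0\}$.
\end{enumerate}
However, $\cmat(\bm\mu,\lambda)<c(\bm\mu,\lambda)$ for
$\bm\mu=(\sqrt2-1,1,1)$ and $\lambda=2+\sqrt2$.
\end{theorem}

\begin{remark}
With an absolute constant $C$, the equality $\cmat=c$ holds when
$\lambda\leq\sum_i\mu_i+\mu_n/C$ and when $\lambda\geq C\sum_i\mu_i$.
For $\mu_i=1$ and $\lambda=n+1$, Markov's inequality gives only $\cmat\geq1/(n+1)$.
\end{remark}

The proof of (ii) does not need the means to be multiples of $I$. It compares the
eigenvalue counting function of a random matrix with that of its mean.

\begin{corollary}[Feige's inequality for matrices]\label{cor.feige}
Let $X_1,\ldots,X_n\succeq0$ be independent with $\E X_i\preceq I$, and let
$S=\sum_iX_i$. For every deterministic Hermitian $H$, real $t$, and $\delta>0$,
\begin{equation}\label{eq.feige}
\E\,\tau\one\{H+S<t+\delta\}\geq
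\min\Big\{\frac\delta{1+\delta},c_0\Big\}\;\tau\one\{H+\E S\leq t\}.
\end{equation}
In particular, $\E\tau\one\{S-\E S<\delta\}\geq\min\{\delta/(1+\delta),c_0\}$.
The term $\delta/(1+\delta)$ is optimal, and $c_0$ cannot be replaced by any number
larger than $1/(2\sqrt e)<1/e$.
\end{corollary}

\subsection{Background and related work}

Samuels posed the scalar problem in \cite{Samuels66} and solved it for
$\lambda\geq(n-1)\sum_i\mu_i$ in \cite{Samuels69}. Feige \cite{Feige} proved the
scalar bound $\min\{\delta/(1+\delta),1/13\}$ and asked whether $1/e$ is the right
constant. He, Zhang and Zhang \cite{HZZ} improved the constant using truncation and
polynomial minorants. In 2026, Fu et al.\ \cite{Fu} and Nie and Wei \cite{NW}
obtained $1/e$ for $\delta=1$ from a theorem of Vlassis and Thomas \cite{VT}, and
Strack and Westermann \cite{SW} treated equal means beyond a linear threshold.
Ling \cite{Ling} then settled all cases, and Han and Nie \cite{HN} refined his
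inequality.

Later work has concentrated on identical distributions and on hypergraphs.
Chi, Sun and Wang \cite{CSW} solved the i.i.d.\ problem, and the Erd\H os matching
conjecture is now known with finitely many exceptions \cite{IKK,Ling2}.

For matrices, the standard inequalities \cite{AW,Tropp} concern the extreme
eigenvalues. They carry a factor $d$, and apart from Markov's inequality they need
more than a first moment. The theorem of Marcus, Spielman and Srivastava \cite{MSS}
uses only means, and asserts that a good outcome has positive probability. We know
of no earlier matrix form of the inequalities of Samuels or Feige for the spectral
distribution.

Several of our tools are classical. We change coordinates by a variational argument
as in Tyler \cite{Tyler} and Forster \cite{Forster}. We bound sums of words by the
method of Buchholz \cite{Buchholz}, use the normal form of two projections
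\cite{Halmos}, and use the joint spectral measure of Connes \cite{Connes}.
Anticommuting matrices were used to violate classical inequalities by Tsirelson
\cite{Tsirelson}. The proofs do not use any of the scalar theorems above.

The result falls short of a full matrix version of \cite{Ling}. We do not determine
$\cmat$ in the middle range, and we do not compute $c_0$, which the proof makes very
small. Nor do we settle any of the remaining cases of the matching conjecture.

\section{Proof of the main theorem}

\subsection{Preliminaries}
The two ranges of Theorem \ref{thm.main}(i) come from the next two theorems, whichare proved in Sections \ref{sec.small} and \ref{sec.large}. From now on we identify
a scalar with the corresponding multiple of $I$.

\begin{theorem}[Small excess]\label{thm.small}
There is an absolute constant $\delta_0>0$ such that the following holds.
Let $Y_1,\ldots,Y_n$ be independent Hermitian random matrices with $\E Y_i=0$ and
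$Y_i\preceq1$. For $0<\delta\leq\delta_0$,
$$
\E\,\tau\one\Big\{\delta+\sum_iY_i>0\Big\}\ge\frac\delta{1+\delta}.
$$
\end{theorem}

\begin{theorem}[Large threshold]\label{thm.large}
There is an absolute constant $\theta_0>0$ such that the following holds.
Let $X_1,\ldots,X_n\succeq0$ be independent, with $\E X_i=\mu_i$ and
$\theta:=\sum_i\mu_i\leq\theta_0$. Then
$$
\E\,\tau\one\Big\{\sum_iX_i<1\Big\}\geq\prod_i(1-\mu_i).
$$
Equality holds if and only if the $X_i$ are almost surely commuting projections.
\end{theorem}

The letter $C$ denotes absolute constants, which may change from line to line and
never depend on $d$ or $n$. For a random matrix $Y$, put
$$\|Y\|:=(\E\tau Y^*Y)^{1/2}.$$
We use three standard facts without comment. First, $\tau(AB)\geq0$ if $A,B\succeq0$.
Second, a Hermitian perturbation of rank $r$ changes the number of eigenvalues in a
half-line by at most $r$. Third, if $V$ is Hermitian and independent of $Y$, and
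$\E V^2\preceq v$, then $\|VY\|$ and $\|YV\|$ are at most $\sqrt v\,\|Y\|$.

\subsection{Reduction}
Set $c_0:=\min\{\delta_0/(1+\delta_0),\,1-e^{-\theta_0}\}$. By monotonicity in
$\delta$, the left side in Theorem \ref{thm.small} is at least
$\min\{\delta/(1+\delta),c_0\}$ for every $\delta>0$.

We may assume $\mu_n>0$. Take $Y_i=(\mu_i-X_i)/\mu_n$ and
$\delta=(\lambda-\sum_i\mu_i)/\mu_n$. Then $\delta/(1+\delta)=q_n$, so
$\cmat\geq\min\{q_n,c_0\}$. This proves (ii), and gives $\cmat\geq c$ when $c\leq c_0$.

If $c\geq1-c_0$, put $\theta=\sum_i\mu_i/\lambda$. Since
$e^{-\theta}\geq q_1\geq1-c_0$, we have $\theta\leq\theta_0$.
Theorem \ref{thm.large}, applied to $X_i/\lambda$, gives $\cmat\geq q_1\geq c$.

For \eqref{eq.feige}, compress all matrices to the range of $\one\{H+\E S\leq t\}$.
Let $Y_i\preceq1$ be the compression of $\E X_i-X_i$. The compression of
$t+\delta-H-S$ dominates $\delta+\sum_iY_i$, and the min--max principle gives
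\eqref{eq.feige}. The particular case is $H=-\E S$, $t=0$.

\subsection{Sharpness and counterexamples}
Samuels' examples work in every dimension. Let $X_j=\mu_j$ for $j<i$. For $j\geq i$,
let $X_j=D_i$ with probability $\mu_j/D_i$, and $X_j=0$ otherwise. This attains $q_i$.
Hence $\cmat\leq c$, which completes (i). The case $n=1$ shows that
$\delta/(1+\delta)$ is optimal.

Next let $\bm\mu=(\sqrt2-1,1,1)$ and $\lambda=2+\sqrt2$. Take
$$
X_1=2\sqrt2\,B\,I,\qquad
X_2=I+\epsilon_2\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
X_3=I+\epsilon_3\begin{pmatrix}0&1\\1&0\end{pmatrix},
$$
where $B\sim\operatorname{Bernoulli}(\mu_1/(2\sqrt2))$ and the uniform signs
$\epsilon_2,\epsilon_3$ are independent. The eigenvalues of $X_2+X_3$ are always
$2\pm\sqrt2$. So the sum has one eigenvalue less than $\lambda$ if $B=0$, and none
if $B=1$. Therefore
$$
\cmat\leq\frac{2+\sqrt2}8<0.427,\qquad\text{whereas}\qquad
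c=\min\Big\{\frac{6-3\sqrt2}4,\ \frac49,\ \frac12\Big\}>0.439 .
$$

Finally, fix $\delta>0$ and a large integer $r$. Choose $r^2$ pairwise anticommuting
Hermitian matrices $\gamma_j$ with $\gamma_j^2=I$, for example tensor products of
Pauli matrices. Use the summands $I+\epsilon_j\gamma_j$. Since
$(\sum_j\epsilon_j\gamma_j)^2=r^2$ and $\tau\gamma_j=0$, their sum has eigenvalues
$r^2\pm r$ with equal multiplicities. Add $k=r-\lceil\delta\rceil$ independent
summands $2rB_jI$, where $B_j\sim\operatorname{Bernoulli}(1/(2r))$. All means are $I$,
and $\E S+\delta\preceq r^2+r$. Hence
$$
\E\tau\one\{S-\E S<\delta\}\leq\frac12\Big(1-\frac1{2r}\Big)^k
\longrightarrow\frac1{2\sqrt e}\qquad(r\to\infty).
$$
Theorem \ref{thm.main} and Corollary \ref{cor.feige} follow.

\section{Proof of Theorem \ref{thm.small}}\label{sec.small}

For bounded summands of small total variance, a polynomial minorant gives the sharp
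bound together with a surplus. A change of coordinates reduces the general case to
this one, and the surplus pays for the reduction.

\subsection{Small variance}
Write $J:=1+\delta$. For a polynomial $g$ with $g(0)=g'(0)=0$, put
$$
\Gamma_g(x):=g(1+x)+g(1-x)-2g(1)-\big(2g'(1)-g''(0)\big)x^2 .
$$

\begin{claim}\label{cl.poly}
There are absolute constants $0<\kappa\leq1/40$ and $\delta_1>0$ such that, for
$0<\delta\leq\delta_1$, there is a polynomial
\begin{equation}\label{eq.p}
p(z)=z/J+\kappa'z^2(J-z)+g(z-\delta),\qquad \kappa/2\leq\kappa'\leq2\kappa,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(a)] $p\leq\one_{(0,\infty)}$ on $\mathbb R$, $p(0)=0$, and $p'(0)=1/J$.
\item[(b)] $g(0)=g'(0)=0$, $g\geq0$ on $[-3,1]$, and $\Gamma_g(x)\geq x^2/5$ on $[0,1]$.
\item[(c)] The degree and coefficients of $p$ are bounded by $C$, and $p\leq-2$
outside $[-C,C]$.
\end{enumerate}
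\end{claim}

\begin{proof}
We first construct a polynomial $G$ of odd degree, with positive leading coefficient,
such that $G(1)=1$, $G>0$ on $[-3,2]$, and $u(z):=z^4G(z)$ satisfies
\begin{equation}\label{eq.u}
\begin{gathered}
\frac{u(z)-1}{z-1}>0\quad(z\geq0),\qquad
1+\frac{(1-z)u(z)}z>0\quad(z\leq0),\\
u(1+x)-u(1-x)\leq\tfrac74x\quad(0\leq x\leq1).
\end{gathered}
\end{equation}
Quotients are extended by continuity.

Let $\rho=10^{-4}$. Choose a smooth $G_0>0$ on $[-4,4]$ with
$G_0(z)=(1+\rho)/(\rho+z^4)$ for $z\geq0$ and $|z|^3G_0(z)\leq1/10$ for $z\leq0$.
Then $u_0=z^4G_0$ satisfies the first two conditions on $[-4,4]$. It satisfies the
third with $1.6$ in place of $7/4$. Indeed, for $x\leq2/3$ use $u_0'\leq0.1$ on
$[1/3,2]$, and for $x\geq2/3$ use $0\leq u_0\leq1+\rho$ on $[0,2]$.
Approximate $G_0$ closely in $C^1[-4,4]$ by a polynomial $G_1$ with $G_1(1)=1$, and set
$$G(z):=G_1(z)+(z-1)^2(2z/7)^{2N+1}.$$
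The added term has the sign of $z$ and tends to zero in $C^1[-3,3]$. For large $N$,
its absolute value exceeds $|G_1(z)|+1$ on $|z|\geq4$. So $G$ has all the required
properties when $N$ is large.

Now put
$$
\tilde u(z):=az^2\big[\kappa+(z-\delta)^2G(z)\big],\qquad
p(z):=z/J+(1-z/J)\tilde u(z),
$$
where $a$ is determined by $\tilde u(J)=1$. Then \eqref{eq.p} holds with
$$
\kappa'=a\kappa/J,\qquad g(y)=(a/J)(1-y)y^2(y+\delta)^2G(y+\delta).
$$
As $(\kappa,\delta)\to(0,0)$, we have $a\to1$ and $\tilde u\to u$ coefficientwise,
with no change of degree. Among polynomials of a fixed degree, strict positivity on a
closed half-line is an open condition. So, for small $\kappa$ and $\delta$,
\eqref{eq.u} gives $(\tilde u(z)-1)/(z-J)>0$ for $z\geq0$ and $p(z)/z>0$ for $z\leq0$.
As $1-p=(1-z/J)(1-\tilde u)$, this proves (a). In the limit,
$$
\Gamma_g(x)=2x^2-x\big(u(1+x)-u(1-x)\big)\geq x^2/4 .
$$
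Since $\Gamma_g(x)/x^2$ is a polynomial depending continuously on $g$, (b) follows.
Finally, (c) holds because the limit of $p$ has even degree and negative leading
coefficient.
\end{proof}

For the rest of this subsection, let $0<\varepsilon\leq1/3$, and let $\xi_i$ be
independent Hermitian random matrices with
\begin{equation}\label{eq.smallvar}
\E\xi_i=0,\qquad -3\preceq\xi_i\preceq1,\qquad
V_i:=\E\xi_i^2,\qquad V:=\sum_iV_i\preceq3\varepsilon .
\end{equation}
Set $\xi:=\sum_i\xi_i$ and
$$
S_i:=\E\,\xi_i^2(1-\xi_i),\qquad s:=\sum_i\tau(S_i-V_i^2),\qquad
\Pi:=\sum_{i\neq j}\tau(V_iV_j).
$$
We have $s\geq0$, since expanding the product shows that
\begin{equation}\label{eq.square}
S_i-V_i^2=\E(\xi_i+V_i)(1-\xi_i)(\xi_i+V_i)\succeq0 .
\end{equation}

For a partition $\pi$ of $\{1,\ldots,m\}$, let $\Sigma_\pi$ be the sum of
$\E\tau(\xi_{i_1}\cdots\xi_{i_m})$ over the tuples in which $i_k=i_l$ exactly when
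$k$ and $l$ lie in the same block. If $\pi$ has a singleton, then $\Sigma_\pi=0$.

\begin{claim}\label{cl.words}
If $\pi$ has $r\geq3$ blocks, then $|\Sigma_\pi|\leq C_m\varepsilon\Pi$, where $C_m$
depends only on $m$.
\end{claim}

\begin{proof}
Assume there is no singleton. Assign each index in $\{1,\ldots,n\}$ independently to
a uniformly random block. A given tuple respects the assignment with probability
$r^{-r}$. It therefore suffices to bound the sum in which the index of each block $B$
ranges over a set $I_B$, these sets being disjoint.

Give each block a variable $x_B=(i,\omega)$, where $i\in I_B$ and $\omega$ is a sample
point, with counting measure times $\mathbb P$. Put $\xi(x_B)=\xi_i(\omega)$.
By independence, our sum is the integral of the trace of the word over the $r$
variables. With $v=3\varepsilon$, we have $\int\xi(x_B)^2\dd x_B\preceq v$.

Call the first and last positions of a block its \emph{ends}. Let $T_l$ be the product
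of the first $l$ letters, integrated over the variables of the blocks contained in
$\{1,\ldots,l\}$. Let $|T_l|^2$ be the integral of $\tau(T_l^*T_l)$ over the variables
of the other blocks meeting $\{1,\ldots,l\}$. Appending the first letter of a block is
the map $T\mapsto T\xi(x_B)$, of norm at most $\sqrt v$. Appending its last letter is
the adjoint map $T\mapsto\int T\xi(x_B)\dd x_B$. Any other letter multiplies $|T|$ by
at most $3$.

Let $B$ contain position $1$, let $l$ be the first position outside $B$, and let
$l\in B'$. Then
$$
\big|\xi(x_B)^{l-1}\xi(x_{B'})\big|^2
\leq C_m\sum_{i\in I_B,\ j\in I_{B'}}\tau(V_iV_j)\leq C_m\Pi .
$$
If $B=\{1,\ldots,l-1\}$, the adjoint bound, applied to the leftmost letter, gives an
additional factor $v$ in $|T_l|^2$. In either case $|T_l|^2\leq C_mv^{e-2}\Pi$, where
$e$ is the number of ends in the prefix. By the previous paragraph, the same estimate
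holds for all longer prefixes. By symmetry it holds for every suffix meeting at least
two blocks.

The suffix after position $l$ meets $B'$ and a third block, and the word has $2r$ ends.
Cauchy--Schwarz bounds the integral by $C_mv^{r-2}\Pi$.
\end{proof}

Let $g$ be as in Claim \ref{cl.poly}. Expand $g(x+y)$ in noncommuting variables, and
let $g_2(x,y)$ consist of the words in which each letter occurs at least twice.

\begin{claim}\label{cl.pairs}
We have $\sum_{i<j}\E\tau g_2(\xi_i,\xi_j)\geq\Pi/10-C\sqrt\varepsilon\,(s+\Pi)$.
\end{claim}

\begin{proof}
Let $P,Q$ be projections. Subtracting the words in which some letter occurs at most
once gives
$$
\tau g_2(P,Q)=\tau\big[g(P+Q)-g(P)-g(Q)\big]-\big(2g'(1)-g''(0)\big)\tau(PQ).
$$
The pair $(P,Q)$ is a direct sum of $1\times1$ blocks and of $2\times2$ blocks on
which both have rank one \cite{Halmos}. On a block of the second kind, $P+Q$ has
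eigenvalues $1\pm x$ and $PQP$ has eigenvalues $x^2,0$, for some $x\in[0,1]$.
Checking each block, we find
\begin{equation}\label{eq.proj}
\tau g_2(P,Q)=\tau\Gamma_g\big((PQP)^{1/2}\big)\geq\tau(PQ)/5 .
\end{equation}

Put $P_i:=\one\{\xi_i>1/2\}$. Every word $w$ of bounded length in which both letters
occur at least twice satisfies
\begin{equation}\label{eq.replace}
\big|\E\tau w(\xi_i,\xi_j)-\E\tau w(P_i,P_j)\big|
\leq C\,\tau(V_iV_j)^{1/2}\,\tau(S_iV_j+V_iS_j)^{1/2}.
\end{equation}
To see this, write $w$ cyclically as $x^{a_1}y^{b_1}\cdots x^{a_k}y^{b_k}$, and replace
the powers by projections one at a time. On $[-3,1]$, both $z^a$ and $\one\{z>1/2\}$
are $O(|z|)$. Their difference $f$ satisfies $f^2\leq Cz^2(1-z)$.
If $k\geq2$, the product of $f(\xi_i)$ with the next factor has norm at most
$C\tau(S_iV_j)^{1/2}$. The product of the following two factors has norm at most
$C\tau(V_iV_j)^{1/2}$, and the remaining factors are bounded. So Cauchy--Schwarz applies.
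If $k=1$, both exponents are at least two, and $|f|\leq Cz^2(1-z)$. The error is then
at most $C\tau(S_iV_j)$, which suffices because $S_i\preceq4V_i$. Replacements of
powers of $\xi_j$ are symmetric. This proves \eqref{eq.replace}.

By \eqref{eq.square} and $V\preceq3\varepsilon$,
$$
\sum_{i\neq j}\tau(S_iV_j)\leq\sum_i\tau\big((S_i-V_i^2)V\big)
+\sum_{i\neq j}\tau(V_i^2V_j)\leq3\varepsilon(s+\Pi).
$$
Thus the errors in \eqref{eq.replace} sum to at most $C\sqrt\varepsilon(s+\Pi)$.
Apply this to the words of $g_2$ and to $x^2y^2$, and use \eqref{eq.proj}.
\end{proof}

Expand $\E\tau g(\xi)$ into words. Those with one index contribute
$\sum_i\E\tau g(\xi_i)\geq0$. Claims \ref{cl.words} and \ref{cl.pairs} account for the
rest, so
$$\E\tau g(\xi)\geq\Pi/10-C\sqrt\varepsilon(s+\Pi).$$
The cubic term in \eqref{eq.p} can be computed exactly:
$$
\E\tau\big[(\delta+\xi)^2(1-\xi)\big]=\delta^2-2\delta\tau V+\sum_i\tau S_i
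=\tau(\delta-V)^2+s-\Pi .
$$
Since $\kappa/2\leq\kappa'\leq1/20$, for $\varepsilon$ below an absolute constant we obtain
\begin{equation}\label{eq.surplus}
\E\tau p(\delta+\xi)\geq\frac\delta J+\frac\kappa4\,s .
\end{equation}

\subsection{General summands}
Let $Y_i$ be as in Theorem \ref{thm.small}, and let
$\delta\leq\min\{\delta_1,\varepsilon\}$. Put $\psi(y):=y^2/(1+|y|)$.

\begin{claim}\label{cl.scale}
There is a deterministic matrix $0\prec K\preceq1$ such that, with
$$Y_i':=K^{1/2}Y_iK^{1/2},\qquad W:=\sum_i\E\psi(Y_i'),\qquad L:=1-K,$$
we have $W\preceq\varepsilon$ and $\tau(LW)\geq\varepsilon\,\tau L$.
\end{claim}

\begin{proof}
Let $\varphi(y)=|y|-\log(1+|y|)\geq0$, so that $y\varphi'(y)=\psi(y)$. The function
$$
K\longmapsto\varepsilon\,\tau\log K-\sum_i\E\tau\varphi(K^{1/2}Y_iK^{1/2})
$$
is continuous on $0\prec K\preceq1$ and tends to $-\infty$ as $\det K\to0$. Choose a
maximizer $K$. For Hermitian $H$, consider $K_t=K^{1/2}(1+tH)K^{1/2}$. The matrix
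$K_t^{1/2}Y_iK_t^{1/2}$ has the same eigenvalues as $(1+tH)^{1/2}Y_i'(1+tH)^{1/2}$.
Hence the derivative of the function at $t=0$ is $\tau(H(\varepsilon-W))$.
Differentiation under $\E$ is justified by the integrability of $Y_i$.

This derivative is nonpositive whenever $K_t\preceq1$ for small $t>0$. The choices
$H\preceq0$ give the first assertion, and $H=L$ gives the second.
\end{proof}

Truncate and center by setting
$$
U_i:=Y_i'\one\{Y_i'\geq-2\},\quad N_i:=U_i-Y_i'\succeq0,\quad
M_i:=\E N_i=\E U_i,\quad \xi_i:=U_i-M_i,
$$
and let $M:=\sum_iM_i$. Since $Y_i'\preceq K\preceq1$, we have
$U_i^2\preceq3\psi(Y_i')$ and $N_i\preceq2\psi(Y_i')$. Thus $M\preceq2\varepsilon$, and
\eqref{eq.smallvar} holds. With $H:=M-\delta L$,
$$
K^{1/2}\Big(\delta+\sum_iY_i\Big)K^{1/2}=\delta+\xi+H-\sum_iN_i .
$$
Congruence preserves the number of positive eigenvalues, and
$\operatorname{rank}N_i\leq\frac12\operatorname{tr}N_i$. Hence
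\begin{equation}\label{eq.rank}
\E\tau\one\Big\{\delta+\sum_iY_i>0\Big\}\geq\E\tau\one\{\delta+\xi+H>0\}-\tfrac12\tau M .
\end{equation}

\begin{claim}\label{cl.cost}
We have $\varepsilon\,\tau L\leq2s+2\tau M$.
\end{claim}

\begin{proof}
Let $Q=\one\{Y_i'<-2\}$ and $R=1-2Q$. Since $1-Y_i'\succeq L$ and $0\preceq L\preceq1$,
$$
1-\xi_i\succeq1-U_i\succeq(1-Q)L(1-Q)+QLQ=\tfrac12(L+RLR)\succeq\tfrac12L .
$$
As $\E(\xi_i+V_i)^2\succeq V_i$, \eqref{eq.square} gives $s\geq\frac12\tau(LV)$.
Also $W\preceq\sum_i\E U_i^2+M\preceq V+2M$. Now use Claim \ref{cl.scale}.
\end{proof}

It remains to account for $H$. Choose a smooth function $\chi$ with $\chi(x)=x$ for
$x\geq-1$ and $x\leq\chi(x)\leq0$ for $x\leq-1$, which is constant for $x\leq-2$.
Then $f:=\chi\circ p$ satisfies
$$p\leq f\leq\one_{(0,\infty)},\qquad f'(0)=1/J,\qquad |f''|\leq C .$$
For $0\leq t\leq1$, the matrix $Z_t=\delta+\xi+tH$ has
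$\E Z_t^2=(\delta+tH)^2+V\preceq C\varepsilon$. Since
$|f'(z)-1/J|\leq C(\sqrt\varepsilon+z^2/\sqrt\varepsilon)$, we can fix an absolute
$\varepsilon$ for which both \eqref{eq.surplus} and
$\frac34\preceq\E f'(Z_t)\preceq2$ hold. Then
$$
\frac{\mathrm d}{\mathrm dt}\E\tau f(Z_t)=\tau\big(H\,\E f'(Z_t)\big)
\geq\tfrac34\tau M-2\delta\,\tau L .
$$
Integrate, and combine with \eqref{eq.surplus}, \eqref{eq.rank} and Claim \ref{cl.cost}:
$$
\E\tau\one\Big\{\delta+\sum_iY_i>0\Big\}\geq
\frac\delta J+\frac\kappa4s+\frac14\tau M-\frac{4\delta}\varepsilon(s+\tau M).
$$
Theorem \ref{thm.small} follows with $\delta_0=\min\{\delta_1,\kappa\varepsilon/16\}$.

\section{Proof of Theorem \ref{thm.large}}\label{sec.large}

We replace the summands one at a time by scalar Bernoulli variables. A single
replacement error may have either sign. We show that their sum is nonnegative, and
that it controls how far the summands are from commuting projections.

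\subsection{Bounded summands}
Put $\eta:=1/100$. In this subsection the $X_i$ are independent, with
\begin{equation}\label{eq.bounded}
0\preceq X_i\preceq1+\eta,\qquad \E X_i\preceq\mu_i,\qquad \theta=\sum_i\mu_i\leq1 .
\end{equation}
Then $\E X_i^2\preceq2\mu_i$, and any sum $A$ of distinct $X_i$ has $\E A\preceq\theta$
and $\E A^2\preceq3\theta$. Define
$$
\begin{gathered}
A_i:=\sum_{j<i}X_j,\qquad \Lambda_i:=[X_i,A_i]=X_iA_i-A_iX_i,\\
s_i:=\E\tau X_i(1-X_i)^2,\qquad e_i:=s_i+\|\Lambda_i\|^2,\qquad \mathcal E:=\sum_ie_i .
\end{gathered}
$$
For a smooth function $h$ on $[0,\infty)$, write $\nabla h(a):=h(a+1)-h(a)$ and
$$
F_h(A,X):=\tau\big[h(A+X)-h(A)-\nabla h(A)X\big].
$$
In divided-difference notation, put
$$
\begin{aligned}
\alpha(a)&:=h[a,a,a+1]=\nabla h(a)-h'(a),&
\gamma(a)&:=h'(a+1)-\nabla h(a),\\
\ell(a)&:=h[a,a,a+1,a+1]=\gamma(a)-\alpha(a),&\quad
k(a,b)&:=h[a,a,a+1,a+1,b].
\end{aligned}
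$$
With $\Delta=b-a$, Newton's interpolation formula reads
\begin{equation}\label{eq.newton}
h(b)=h(a)+\nabla h(a)\Delta+\Delta(\Delta-1)\big[\alpha(a)+\ell(a)\Delta\big]
+k(a,b)\Delta^2(\Delta-1)^2 .
\end{equation}
Call $h$ \emph{admissible} if it and all its derivatives are bounded and $\gamma$
vanishes at $0,1,2,\ldots$. Write $|h|_4:=\max_{j\leq4}\sup|h^{(j)}|$.

\begin{claim}\label{cl.psi}
There is an admissible $\Psi\leq\one_{[0,1)}$ with
$$\Psi(0)=1,\quad\Psi'(0)=0,\quad\Psi(1)=0,\quad\Psi'(1)=-1,\quad
\Psi=0\text{ on }[3/2,\infty),$$
for which $k(a,b)\geq-1+5\eta$ whenever $a\in\{0,1\}$ and $b\geq0$.
\end{claim}

\begin{proof}
Given the displayed values, \eqref{eq.newton} shows that the condition on $k$ means
$\Psi\geq\max\{p_0,p_1\}$, where
$$
p_0(b)=1-b+b(1-b)^2\big(1-\tfrac{19}{20}b\big),\qquad
p_1(b)=(1-b)(2-b)^2\,\frac{1+19b}{20}.
$$
Both polynomials are at most $\one_{[0,1)}$ on $[0,\infty)$. For $p_1$ on $[0,1]$, use
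$b(1-b)(2-b)<2/5$. For $p_0$ on $[1,\infty)$, use $b(b-1)(1-\frac{19}{20}b)<1$.
The other two cases are immediate. Both polynomials equal $1-b+O((1-b)^2)$ near $1$.
So, for large $C$, the function $1-b+C(1-b)^2$ lies between $\max\{p_0,p_1\}$ and
$\one_{[0,1)}$ on a small neighborhood of $1$. Join it to $\one_{[0,1)}$ by a smooth
partition of unity. The displayed values imply that $\gamma$ vanishes at the
nonnegative integers.
\end{proof}

For $A,X\succeq0$, choose orthonormal eigenbases $Au_r=a_ru_r$ and
$(A+X)v_t=b_tv_t$. Let $\omega$ be the measure with mass
$d^{-1}|\langle u_r,v_t\rangle|^2$ at $(a_r,b_t)$. Write
$$X_{rt}:=\langle u_r,Xu_t\rangle,\qquad \Lambda:=[X,A],\qquad T:=X^2-X+\Lambda .$$

\begin{claim}\label{cl.identity}
We have
\begin{equation}\label{eq.identity}
\begin{aligned}
F_h(A,X)={}&-\tau\big[\alpha(A)X(1-X)^2\big]+\tau\big[\gamma(A)X^2(X-1)\big]\\
&-\frac1{2d}\sum_{r,t}\big(\ell(a_r)-\ell(a_t)\big)(a_r-a_t)|X_{rt}|^2
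+\int k(a,b)\Delta^2(\Delta-1)^2\dd\omega .
\end{aligned}
\end{equation}
Moreover, $\int f(a)\Delta^2(\Delta-1)^2\dd\omega=\tau(T^*f(A)T)$ for every function $f$.
\end{claim}

\begin{proof}
With $B=A+X$, we have $T=A^2-2AB+B^2-X$. Thus, for $\Delta=b_t-a_r$,
$$
\langle u_r,Xv_t\rangle=\Delta\langle u_r,v_t\rangle,\qquad
\langle u_r,Tv_t\rangle=\Delta(\Delta-1)\langle u_r,v_t\rangle .
$$
This gives the last assertion. Integrating \eqref{eq.newton} against $\omega$ gives
$$
F_h(A,X)=\tau[\alpha(A)T]+\tau[\ell(A)TX]+\int k\,\Delta^2(\Delta-1)^2\dd\omega .
$$
The part $X^2-X$ of $T$ produces the first two terms of \eqref{eq.identity}.
Finally, $\tau[\alpha(A)\Lambda]=0$, and
$\tau[\ell(A)\Lambda X]=d^{-1}\sum_{r,t}\ell(a_r)(a_t-a_r)|X_{rt}|^2$.
Symmetrizing in $r,t$ gives the third term.
\end{proof}

Let $T_i$ be the matrix $T$ for $(A_i,X_i)$. Since $\Lambda_i$ is skew-Hermitian,
\begin{equation}\label{eq.T}
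\|T_i\|^2=\|X_i^2-X_i\|^2+\|\Lambda_i\|^2\leq(1+\eta)e_i .
\end{equation}
Note also that $\tau(\Lambda^*\Lambda)=d^{-1}\sum_{r,t}(a_r-a_t)^2|X_{rt}|^2$. Put
$$\nu:=\max_{i\leq n+1}\|\sin(\pi A_i)\|^2 .$$

\begin{claim}\label{cl.crude}
We have $\nu\leq C\mathcal E$. For admissible $h_1,\ldots,h_n$,
$$\sum_i|\E F_{h_i}(A_i,X_i)|\leq C\mathcal E\max_i|h_i|_4 .$$
\end{claim}

\begin{proof}
If $h$ is admissible, then $|\gamma(a)|\leq C|h|_4|\sin\pi a|$. Therefore
\begin{equation}\label{eq.gamma}
\big|\E\tau\gamma(A_i)X_i^2(X_i-1)\big|
\leq\|\gamma(A_i)X_i^{1/2}\|\,\|X_i^{3/2}(X_i-1)\|\leq C|h|_4\sqrt{\mu_i\nu e_i}.
\end{equation}
The other three terms of \eqref{eq.identity} have expectation $O(|h|_4e_i)$.
By Cauchy--Schwarz,
$$
\sum_i|\E F_{h_i}(A_i,X_i)|\leq C\big(\mathcal E+\sqrt{\theta\nu\mathcal E}\big)\max_i|h_i|_4 .
$$
The function $h(a)=\sin^2\pi a$ is admissible and has $\nabla h=0$, so the sums of
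$F_h(A_i,X_i)$ telescope. Hence $\nu\leq C(\mathcal E+\sqrt{\nu\mathcal E})$, which
gives both assertions.
\end{proof}

The next claim says that the commutators are concentrated where the spectrum of $A_i$
is near $\{0,1\}$. Define
$$
w(a):=\frac{a(a-1)}{(1+a)^2}=1-\frac3{1+a}+\frac2{(1+a)^2}.
$$
For $a\geq0$ we have $|w(a)|\leq a$ and $\min\{1,a,|a-1|\}\leq C|w(a)|$.

\begin{claim}\label{cl.concentration}
We have $\sum_i\big(\|w(A_i)\Lambda_i\|^2+\|w(A_i)T_i\|^2\big)\leq C\sqrt\theta\,\mathcal E$.
\end{claim}

\begin{proof}
Suppose that $H,V\succeq0$, that $V$ is independent of $(H,Y)$, and that
$\E V^2\preceq v$. For $R=(1+H)^{-1}$ and $\tilde R=(1+H+V)^{-1}$, the resolvent
identity gives $\tilde R^m-R^m=-\sum_{l=0}^{m-1}\tilde R^{m-l}VR^{l+1}$. Both
resolvents are contractions. Hence, for $f=w$ and for $f=w^2$,
\begin{equation}\label{eq.resolvent}
\big\|\big(f(H+V)-f(H)\big)Y\big\|\leq C\sqrt v\,\|Y\| .
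\end{equation}

Fix $i$, and write $A=A_i$ and $X=X_i$. We have the orthogonal decomposition
$$
\Lambda_i=Z_0+\sum_{1\leq j<i}Z_j,\qquad Z_0:=[X,\E A],\qquad Z_j:=[X,X_j-\E X_j].
$$
As $Z_0$ is independent of $A$, we have $\|w(A)Z_0\|^2\leq3\theta\|Z_0\|^2$.
Put $Z=\Lambda_i-Z_0$. Conditionally on all summands other than $X_j$, the matrix $Z_j$
has mean zero, while $A-X_j$ and $Z-Z_j$ are fixed. Thus
$$
\|w(A)Z\|^2=\sum_{j\geq1}\|w(A)Z_j\|^2
+\sum_{j\geq1}\E\tau\Big[Z_j^*\big(w^2(A)-w^2(A-X_j)\big)(Z-Z_j)\Big].
$$
By \eqref{eq.resolvent} with $V=X_j$, the second sum has absolute value at most
$$C\sum_j\sqrt{\mu_j}\,\|Z_j\|\,\|Z\|\leq C\sqrt\theta\,\|Z\|^2 .$$
By \eqref{eq.resolvent} with $H=X_j$ and $V=A-X_j$,
$$\|w(A)Z_j\|\leq\|w(X_j)Z_j\|+C\sqrt\theta\,\|Z_j\| .$$
Expand the commutator $Z_j$, and use that $X_j$ is bounded and independent of $X$.
This gives $\|w(X_j)Z_j\|^2\leq C\mu_i\|w(X_j)\|^2\leq C\mu_is_j$. Altogether,
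$$\|w(A_i)\Lambda_i\|^2\leq C\sqrt\theta\,e_i+C\mu_i\mathcal E .$$
Finally, $\|w(A_i)(X_i^2-X_i)\|^2\leq C\theta s_i$ by independence. Sum over $i$.
\end{proof}

\begin{claim}\label{cl.positive}
We have $\sum_i\E F_\Psi(A_i,X_i)\geq(4\eta-C\theta^{1/4})\mathcal E$.
\end{claim}

\begin{proof}
We bound the expectations of the four terms of \eqref{eq.identity}, for $h=\Psi$ and
$(A,X)=(A_i,X_i)$.

Since $\alpha(0)=-1$, we have $-\alpha(a)\geq1-Ca$. By independence, the first term
contributes at least $(1-C\theta)s_i$. The second is bounded by \eqref{eq.gamma}.

Since $\ell(0)=1$ and $\ell(1)=-1$, we can write $\ell(a)=1-2a+\ell_1(a)$, where
$\ell_1$ is Lipschitz and vanishes at $0$ and $1$. The linear part contributes exactly
$\|\Lambda_i\|^2$ to the third term. For the remainder, use
$$
|\ell_1(a)-\ell_1(a')|\leq C\big(|w(a)|+|w(a')|\big)|a-a'|
+C\big(|\sin\pi a|+|\sin\pi a'|\big).
$$
The first summand suffices if $\max\{a,a'\}\geq3/2$, and the second otherwise.
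By Cauchy--Schwarz, the contribution of $\ell_1$ has absolute value at most
$$
C\|\Lambda_i\|\big(\|w(A_i)\Lambda_i\|+\|\sin(\pi A_i)X_i\|\big)
\leq C\sqrt{e_i}\big(\|w(A_i)\Lambda_i\|+\sqrt{\mu_i\nu}\big).
$$

The function $k$ is bounded and is Lipschitz in $a$, uniformly in $b$. So
Claim \ref{cl.psi} gives $k(a,b)\geq-1+5\eta-C|w(a)|$. By Claim \ref{cl.identity} and
\eqref{eq.T}, the fourth term contributes at least
$$
-(1-5\eta)\|T_i\|^2-C\|T_i\|\,\|w(A_i)T_i\|
\geq-(1-4\eta)e_i-C\sqrt{e_i}\,\|w(A_i)T_i\| .
$$

Adding the four estimates, we get
$$
\E F_\Psi(A_i,X_i)\geq(4\eta-C\theta)e_i
-C\sqrt{e_i}\big(\sqrt{\mu_i\nu}+\|w(A_i)\Lambda_i\|+\|w(A_i)T_i\|\big).
$$
Sum over $i$, and apply Cauchy--Schwarz with Claims \ref{cl.crude} and
\ref{cl.concentration}.
\end{proof}

\subsection{General summands}
Denote the matrices of Theorem \ref{thm.large} by $\widehat X_i$, and set
$$
X_i:=\widehat X_i\one\{\widehat X_i\leq1+\eta\},\qquad
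M_i:=\mu_i-\E X_i\succeq0,\qquad M:=\sum_iM_i .
$$
Then \eqref{eq.bounded} holds. The nonzero eigenvalues of $\widehat X_i-X_i$ exceed
$1+\eta$, so the rank inequality gives
\begin{equation}\label{eq.rank2}
\E\tau\one\Big\{\sum_i\widehat X_i<1\Big\}\geq\E\tau\Psi(A_{n+1})-\frac{\tau M}{1+\eta}.
\end{equation}

Let $B_j\sim\operatorname{Bernoulli}(\mu_j)$ be independent, and put
$h_i(a):=\E\Psi(a+\sum_{j>i}B_j)$. These functions are admissible, and
$$
h_n=\Psi,\qquad h_{i-1}=h_i+\mu_i\nabla h_i,\qquad
h_0(0)=\prod_j(1-\mu_j),\qquad |h_i-\Psi|_4\leq C\theta .
$$
By independence of $A_i$ and $X_i$,
$$
\E\tau h_i(A_{i+1})-\E\tau h_{i-1}(A_i)
=\E F_{h_i}(A_i,X_i)-\E\tau\big[\nabla h_i(A_i)M_i\big].
$$
Since $-\nabla h_i(a)\geq1-C\theta-Ca$, we have
$-\E\tau[\nabla h_i(A_i)M_i]\geq(1-C\theta)\tau M_i$. Sum over $i$, and apply
Claim \ref{cl.positive} to $\Psi$ and Claim \ref{cl.crude} to $h_i-\Psi$. Together with
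\eqref{eq.rank2}, this gives
$$
\E\tau\one\Big\{\sum_i\widehat X_i<1\Big\}\geq\prod_i(1-\mu_i)
+(4\eta-C\theta^{1/4})\mathcal E+\Big(\frac\eta{1+\eta}-C\theta\Big)\tau M .
$$
Both coefficients are positive when $\theta\leq\theta_0$ and $\theta_0$ is small.
This proves the inequality.

Equality forces $M=0$ and $\mathcal E=0$. Then $\widehat X_i=X_i$, and $s_i=0$ says
that $X_i$ is a projection. As the means are scalar, the decomposition in
Claim \ref{cl.concentration} gives $\sum_{j<i}\|[X_i,X_j]\|^2=\|\Lambda_i\|^2=0$.
Conversely, for commuting projections $\one\{\sum_iX_i<1\}=\prod_i(1-X_i)$, whose
expectation is $\prod_i(1-\mu_i)$. Theorem \ref{thm.large} is proved.

\par\bigskip
\noindent\textbf{AI disclosure.} This manuscript, including its proofs, was written by
an AI system. It relies on no computer calculation and has not been independently
refereed.

\end{document}
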